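\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[McMullen's Conjecture over Infinite Fields]{The Polynomial McMullen
Conjecture over Infinite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The square root of a polynomial may have partial quotients of large degree.
Sometimes they can be broken up by multiplying it by another polynomial.
Over $\Q$, for instance,
$$\sqrt{T^4+1} = [T^2,2T^2,2T^2,2T^2,\dots],$$
whereas
$$(T-1)\sqrt{T^4+1} =
\left[T^3-T^2,\,2T+2,\,\frac{T-1}{2},\,-8T-8,\,-\frac{T-1}{10},\,\dots\right].$$
Let $K$ be a field. An irrational series $[a_0,a_1,\dots] \in K((1/T))$ is
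called normal if $\deg a_i=1$ for all $i\ge1$. A quadratic extension of $K(T)$
is called real if it is contained in $K((1/T))$. This paper shows that when
$K$ is infinite, every real quadratic extension contains normal series.

The question comes from the arithmetic of real numbers. Wilson \cite{wilson}
proved that each real quadratic field contains infinitely many periodic
continued fractions with a common bound on their partial quotients, and
McMullen \cite{mcmullen} asked for a bound independent of the field. Malagoli
\cite{malagoli} formulated two polynomial versions, for fields of
characteristic other than $2$. The second is a strengthening of the first.
\begin{enumerate}
\item[(M)] There is a constant $m_K$ such that every real quadratic extension
of $K(T)$ contains infinitely many pairwise inequivalent irrational series
whose partial quotients have degree at most $m_K$. The expected value is
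$m_K=1$.
\item[(N)] For every non-square $D\in K[T]$ with $\sqrt D\in K((1/T))$, there
is a non-zero $f\in K[T]$ such that all but finitely many partial quotients of
$f\sqrt D$ have degree $1$.
\end{enumerate}
She proved (N), and (M) with $m_K=1$, for uncountable fields, for
$\overline{\Q}$, and for number fields. She observed that (N) is false for
algebraic extensions of finite fields, and she proved (M) for the infinite
ones by adapting a construction of Mercat \cite{mercat}.

This leaves out the countable fields that contain a transcendental element.
Those of characteristic zero can be reduced to number fields by
specialization, so the difficulty lies in fields such as $\F_p(t)$. The proof
for number fields rests on Zannier's work \cite{zannier} on generalized
Jacobians, which uses a theorem of Skolem--Mahler--Lech type. Such theorems
fail in positive characteristic \cite{lech}.

We settle (N) for every field: it holds exactly when $K$ is not algebraic over
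a finite field (Theorem~\ref{multiples}). We also obtain (M), with $m_K=1$,
for every infinite field, including those of characteristic $2$
(Theorem~\ref{mcm}). We do not prove (M) for finite fields, which are now the
only remaining case.

The main result, Theorem~\ref{main}, says more than (N). If $K$ is neither
$\Q$ nor algebraic over a finite field, then every quadratic series has a
polynomial multiple that is normal, with no exceptional partial quotients. For
$\sqrt D$ with $\deg D=2d\ge4$, the multiplier can be taken to have degree
$d-1$, and no smaller degree works for all $D$. This strengthens Malagoli's
theorem for every number field other than $\Q$. For $\Q$ itself we quote her
result.

The proof specializes the coefficients to a complete discrete valuation ring
with finite residue field. Modulo the $N$-th power of a uniformizer, the
conditions that the multiplier must satisfy become periodic. The period grows
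so slowly with $N$ that the excluded multipliers cannot fill up the ring. The
underlying principle is that a cyclic group has small closure in a local
field, as in the method of Skolem and Chabauty \cite{chabauty}. For a related
use of $p$-th powers in characteristic $p$, see \cite{av}.

We first recall the facts about continued fractions that we need; see
\cite{schmidt} for a fuller account. The degree of a non-zero Laurent series
in $1/T$ is the largest exponent that occurs in it. An irrational series
$\alpha$ has a unique expansion $[a_0,a_1,\dots]$ with $a_i\in K[T]$ and
$\deg a_i\ge1$ for $i\ge1$, and the expansion does not change when $K$ is
enlarged. The convergents $p_i/q_i$ are in lowest terms, and
\begin{equation}
\label{error}
\deg(q_i\alpha-p_i) = -\deg q_{i+1} = -\deg q_i-\deg a_{i+1}.
\end{equation}
Conversely, if $\deg(\alpha-P/Q)<-2\deg Q$, then $P/Q$ is a convergent. This
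is Legendre's criterion.

For $\alpha=\sum_i c_iT^{-i}$ and $n\ge1$, define the Hankel determinant
$$H_n(\alpha)=\det(c_{i+j})_{1\le i\le n,\ 0\le j\le n-1}.$$
It vanishes if and only if there are polynomials $P$ and $Q\ne0$ with
\begin{equation}
\label{kernel}
\deg Q\le n-1 \qquad\text{and}\qquad \deg(Q\alpha-P)\le-n-1.
\end{equation}
The following criterion is classical.

\begin{prop}
\label{hankel}
Let $\alpha$ be irrational. Then $H_n(\alpha)\ne0$ if and only if
$n=\deg q_i$ for some $i$. In particular, $H_n(\alpha)\neq0$ for infinitely
many $n$, and $\alpha$ is normal if and only if $H_n(\alpha)\ne0$ for all
$n\ge1$.
\end{prop}

\begin{proof}
If $\deg q_i<n<\deg q_{i+1}$, then $(p_i,q_i)$ satisfies (\ref{kernel}). If
$n=\deg q_i$ and $(P,Q)$ satisfies (\ref{kernel}), then the polynomial
$$Qp_i-Pq_i=q_i(Q\alpha-P)-Q(q_i\alpha-p_i)$$
has negative degree, so it is zero. Thus $q_i$ divides $Q$, and $Q=0$.
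\end{proof}

\section{Specialization of Quadratic Series}
\label{special}

Let $\alpha\in K((1/T))$ have degree $2$ over $K(T)$, and write
$$A\alpha^2+B\alpha+C=0,$$
where $A,B,C\in K[T]$ have no common factor. The other root is
$\alpha'=-B/A-\alpha$. It differs from $\alpha$ even in characteristic $2$,
because $K((1/T))$ is separable over $K(T)$. Set
$$\delta=A(\alpha-\alpha')=2A\alpha+B,\qquad d=\deg\delta,\qquad
s=\deg(\alpha-\alpha')=d-\deg A.$$
Since $\delta^2=B^2-4AC$, we have $d\ge0$. For $\alpha=\sqrt D$, both $d$ and
$s$ are equal to $\frac12\deg D$.

We will move $\alpha$ to a complete discrete valuation ring $\OO$, with
uniformizer $\pi$, valuation $v$, and finite residue field $\kappa$ of
characteristic $p$. Call $\OO$ admissible if it is of one of the following two
types:
\begin{enumerate}
\item[(I)] $\OO=\kappa[[\pi]]$.
\item[(II)] $\OO$ is the ring of integers of an unramified extension of $\Q_p$
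of degree at least $2$, and $\pi=p$.
\end{enumerate}
A bar will denote reduction modulo $\pi$.

\begin{lem}
\label{dense}
Let $R$ be an integral domain, finitely generated as a ring, whose field of
fractions is neither finite nor $\Q$. Then there is a homomorphism with dense
image from $R$ to an admissible ring.
\end{lem}

\begin{proof}
Suppose first that the field of fractions is a number field. As it is not
$\Q$, infinitely many rational primes fail to split completely in it, by the
Chebotarev density theorem. It therefore has infinitely many unramified primes
of residue degree at least $2$. The ring $R$ contains an order of the field.
Choose one of these primes that does not divide the index of that order and at
which the generators of $R$ are integral. The completion at this prime gives a
ring of type (II) in which $R$ is dense.

Otherwise, $R$ contains an element transcendental over the prime field. By
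Noether normalization, either $R$ is finite over $\F_p[x_1,\dots,x_r]$, or
$R[1/\ell]$ is finite over $\Z[1/\ell][x_1,\dots,x_r]$ for some positive
integer $\ell$. In both cases $r\ge1$. In the second case, choose a prime $p$
not dividing $\ell$. A prime ideal lying over $(p,x_2,\dots,x_r)$ gives a
quotient of $R$ that is a one-dimensional domain, finitely generated over
$\F_p$. Its completion at a regular maximal ideal is of type (I), and the
image of $R$ is dense there.
\end{proof}

\begin{prop}
\label{spec}
Suppose that $K$ is neither $\Q$ nor algebraic over a finite field. Then there
are a subring $R$ of $K$, an admissible ring $\OO$, and a homomorphism
$\sigma\colon R\to\OO$ with dense image, such that
\begin{enumerate}
\item $R$ contains the coefficients of $A$, $B$, $C$, $\alpha$, and $\alpha'$;
\item the leading coefficients of $A$ and $\alpha-\alpha'$ are units of $R$;
\item the reductions of $\sigma(\alpha)$ and $\sigma(\alpha')$ modulo $\pi$ do
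not lie in $\kappa(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\alpha=\sum c_iT^{-i}=\alpha_0+\beta$, where
$\beta=\sum_{i>r}c_iT^{-i}$ and $r\ge-s$. Then $\deg A\beta<d$, so
$2A\alpha_0+B$ has the same leading term $\delta_0T^d$ as $\delta$. We have
$$(A\alpha_0^2+B\alpha_0+C)+(2A\alpha_0+B)\beta+A\beta^2=0.$$
For $i>r$, the coefficient of $T^{d-i}$ in this equation expresses
$\delta_0c_i$ as a polynomial over $\Z$ in the coefficients of $A$, $B$, $C$
and the $c_j$ with $j<i$. Hence all the $c_i$ lie in a finitely generated ring
that contains $1/\delta_0$ and the coefficients of $A$, $B$, and $C$. After we
adjoin the inverse of the leading coefficient of $A$, conditions (1) and (2)
hold.

Next, use Proposition~\ref{hankel} to choose $n>\deg A$ with
$H_n(\alpha)\ne0$, and adjoin $1/H_n(\alpha)$. Adjoining one more element of
$K$ if necessary, we get a ring $R$ to which Lemma~\ref{dense} applies. This
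gives $\OO$ and $\sigma$.

If the reduction of $\sigma(\alpha)$ were a rational function, its denominator
would divide the reduction of $\sigma(A)$, and would therefore have degree
less than $n$. Its $n$-th Hankel determinant would then vanish, which is
impossible since $H_n(\alpha)$ is a unit of $R$. The assertion about $\alpha'$
follows from $\alpha+\alpha'=-B/A$.
\end{proof}

\section{Periodicity Modulo Powers of the Uniformizer}
\label{period}

In this section we apply $\sigma$ to everything and drop it from the notation.
Thus $A,B,C\in\OO[T]$ and $\alpha,\alpha'\in\OO((1/T))$. The numbers $d$ and
$s$ are unchanged, and they remain unchanged modulo $\pi$. Fix an integer $k$
with
\begin{equation}
\label{kbound}
k\ge\max(1,\,d-1,\,-s).
\end{equation}
It will be the degree of the multiplier.

To a pair of polynomials $(P,Q)$ we attach the series
$$\varphi=Q\alpha-P\qquad\text{and}\qquad\varphi'=Q\alpha'-P.$$
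They satisfy
\begin{equation}
\label{norm}
\varphi-\varphi'=Q(\alpha-\alpha')\qquad\text{and}\qquad
A\varphi\varphi'=AP^2+BPQ+CQ^2.
\end{equation}
Let $\Lambda$ be $\OO$ or one of the rings $\OO/\pi^N$. For $n\ge0$, define
\begin{equation}
\label{wdef}
W_n(\Lambda)=\{(P,Q)\in\Lambda[T]^2 :
\deg\varphi\le-n-1,\ \deg\varphi'\le n+k-1+s\}.
\end{equation}
Here $-n-1\le n+k-1+s$, and $\alpha-\alpha'$ has a unit as its leading
coefficient. By (\ref{norm}), the second condition can therefore be replaced
by $\deg Q\le n+k-1$.

\begin{lem}
\label{rank}
The module $W_n(\OO)$ is free of rank $k$, and any basis of it reduces to a
basis of $W_n(\OO/\pi^N)$.
\end{lem}

\begin{proof}
The polynomial $P$ is determined by $Q$, so $W_n(\Lambda)$ is the kernel over
$\Lambda$ of the matrix
$$(c_{i+j})_{1\le i\le n,\ 0\le j\le n+k-1}.$$
It suffices to show that this matrix has rank $n$ modulo $\pi$, for then one
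of its $n\times n$ minors is a unit.

A linear relation among the rows modulo $\pi$ gives $P,Q\in\kappa[T]$ with
$Q\ne0$, $\deg Q\le n-1$, and $\deg\varphi\le-n-k-1$. Since $k+s\ge0$, we get
$\deg\varphi'\le n-1+s$. The polynomial $\bar A\varphi\varphi'$ then has degree
at most $d-k-2<0$, so it vanishes. This contradicts the irrationality of
$\bar\alpha$ and $\bar\alpha'$.
\end{proof}

To compare these modules for different $n$, we use a solution of Pell's
equation over $\kappa$. Set $\omega=A\alpha$ and $\omega'=A\alpha'$, so that
$\omega+\omega'=-B$ and $\omega\omega'=AC$. The next lemma is the usual
pigeonhole argument, which works in every characteristic.

\begin{lem}
\label{pell}
There are $X,Y\in\OO[T]$ and $m\ge1$ such that $u=X+Y\omega$ and
$u'=X+Y\omega'$ satisfy
$$\bar u\bar u'=1,\qquad\deg\bar u=-m,\qquad\deg\bar u'=m.$$
\end{lem}

\begin{proof}
For each convergent $P/Q$ of $\bar\omega$, put $\xi=Q\bar\omega-P$ and
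$\xi'=Q\bar\omega'-P$. The norm $\xi\xi'$ is a non-zero polynomial of degree
less than $d$. Because $\kappa$ is finite, two different convergents have the
same norm $\nu$ and the same pair $(P,Q)$ modulo $\nu$. Let $\xi_1$ come from
the earlier one and $\xi_2$ from the later. Then
$$\frac{\xi_2}{\xi_1}=1+\xi_1'\,\frac{\xi_2-\xi_1}{\nu}$$
lies in $\kappa[T]+\kappa[T]\bar\omega$. It has norm $1$ and negative degree.
Take $X$ and $Y$ to be lifts of its two coordinates.
\end{proof}

The lift $u$ need not be a unit of $\OO[T][\omega]$, and we have no control
over its degree. However, a suitable power of it behaves well modulo $\pi^N$.
For $N\ge1$, let $\tau(N)$ be the least power of $p$ that is at least $N$ if
$\OO$ is of type (I), and let $\tau(N)=p^{N-1}$ if $\OO$ is of type (II). In
both cases $\tau(1)=1$, and
\begin{equation}
\label{power}
(1+\pi h)^{\tau(N)}\equiv1\pmod{\pi^N}
\qquad\text{for all } h\in\OO((1/T)).
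\end{equation}

For each $n$, choose a basis $(P_1,Q_1),\dots,(P_k,Q_k)$ of $W_n(\OO)$. Put
$z=1/T$, and define
$$\psi_i(z)=T^{-(n+k-1+s)}(Q_i\alpha'-P_i)\in\OO[[z]]$$
and
$$\Delta_n(z_1,\dots,z_k)=\det\bigl(\psi_i(z_j)\bigr)_{1\le i,j\le k}
\in\OO[[z_1,\dots,z_k]].$$

\begin{prop}
\label{periodic}
For each $n\ge0$, the series $\Delta_n$ is non-zero modulo $\pi$. For each
$N\ge1$, the series $\Delta_{n+m\tau(N)}$ is congruent modulo $\pi^N$ to
$\Delta_n$ times a unit of $\OO[[z_1,\dots,z_k]]$.
\end{prop}

\begin{proof}
By Lemma~\ref{rank} and the irrationality of $\bar\alpha'$, the series
$\bar\psi_1,\dots,\bar\psi_k$ are linearly independent over $\kappa$. After a
change of basis, they vanish to distinct orders $o_1<\dots<o_k$ at $z=0$. The
coefficient of $z_1^{o_1}\cdots z_k^{o_k}$ in $\bar\Delta_n$ is then a
triangular determinant with non-zero diagonal. This proves the first
assertion.

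Let $\varepsilon$ and $\varepsilon'$ be units of $\OO[[z]]$ that lift
$T^m\bar u$ and $T^{-m}\bar u'$. Then
$$u=T^{-m}\varepsilon\,(1+\pi h)\qquad\text{and}\qquad
u'=T^{m}\varepsilon'\,(1+\pi h')$$
for some $h,h'\in\OO((1/T))$. Writing $\tau=\tau(N)$ and applying
(\ref{power}), we get
\begin{equation}
\label{shift}
u^\tau\equiv T^{-m\tau}\varepsilon^\tau\qquad\text{and}\qquad
(u')^\tau\equiv T^{m\tau}(\varepsilon')^\tau\pmod{\pi^N}.
\end{equation}

The map $\Omega(P,Q)=(CQ,-AP-BQ)$ multiplies $\varphi$ by $\omega$ and
$\varphi'$ by $\omega'$. Hence $U=X+Y\Omega$ multiplies them by $u$ and $u'$.
Its determinant is
$$X^2-BXY+ACY^2=uu'\equiv1\pmod\pi,$$
so $U$ is an automorphism of $(\OO/\pi^N)[T]^2$. By (\ref{shift}), $U^\tau$
lowers the degree of $\varphi$ by exactly $m\tau$ and raises that of
$\varphi'$ by exactly $m\tau$ over this ring. Comparing with (\ref{wdef}), we
see that $U^\tau$ is an isomorphism from $W_n(\OO/\pi^N)$ onto
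$W_{n+m\tau}(\OO/\pi^N)$.

This isomorphism replaces each $\psi_i$ with $(\varepsilon')^\tau\psi_i$. By
Lemma~\ref{rank}, the image of the basis chosen for $n$ differs from the basis
chosen for $n+m\tau$ by an invertible matrix over $\OO/\pi^N$. Thus, for some
unit $\gamma$ of $\OO$,
$$\Delta_{n+m\tau}\equiv
\gamma\,\varepsilon'(z_1)^\tau\cdots\varepsilon'(z_k)^\tau\,\Delta_n
\pmod{\pi^N},$$
which is the second assertion.
\end{proof}

\section{An Avoidance Lemma}

We now find a point at which all of the $\Delta_n$ stay away from zero. This
is where the restriction on $\OO$ is used. We normalize Haar measure so that a
coset of $\pi^N\OO$ has measure $|\kappa|^{-N}$, and we call such a coset a
disc.

\begin{lem}
\label{avoid}
Let $\OO$ be admissible, and let $F_0,F_1,\ldots\in\OO[z]$ be monic
polynomials of the same degree $w\ge1$. Suppose that for each $N$ they fall
into at most $m\tau(N)$ classes modulo $\pi^N$. Then there are $z\in\pi\OO$
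and $N\ge1$ such that $v(F_n(z))<N$ for all $n$.
\end{lem}

\begin{proof}
Suppose that $\OO$ is of type (I). If $v(F_n(z))\ge N$, then $v(z-\rho)\ge N/w$
for some root $\rho$ of $F_n$ in an algebraic closure. The $z\in\OO$ with
$v(F_n(z))\ge N$ therefore lie in at most $w$ discs, each of measure at most
$|\kappa|^{-N/w}$. This set of $z$ depends only on $F_n$ modulo $\pi^N$. Since
$\tau(N)<pN$, the union over all $n$ has measure at most
$$mpNw\,|\kappa|^{-N/w}.$$
This tends to $0$, so for large $N$ the union does not contain $\pi\OO$.

Now suppose that $\OO$ is of type (II). We show, for $j=w,w-1,\dots,0$, that
the valuations of the derivatives $F_n^{(j)}$ are bounded on some disc in
$\pi\OO$, uniformly in $n$. The case $j=0$ is the lemma, and the case $j=w$
holds because $F_n^{(w)}=w!$.

Assume that $j\ge1$ and that $v(F_n^{(j)}(z))\le b$ for all $n$ and all $z$ in
a disc $V$, where $b$ is an integer. Shrink $V$ so that $v(z-y)>b$ for all
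$y,z\in V$. Put $G=F_n^{(j-1)}$. Since
$$G(z)-G(y)\equiv(z-y)G'(y)\pmod{(z-y)^2},$$
we have $v(G(z)-G(y))\le v(z-y)+b$ on $V$. Hence the $z\in V$ with
$v(G(z))\ge N$ lie in one disc of measure $|\kappa|^{b-N}$, for $N>b$. The
union of these sets over all $n$ has measure at most
$$mp^{N-1}|\kappa|^{b-N},$$
which tends to $0$ because $|\kappa|\ge p^2$. So for large $N$ there is a
$z\in V$ with $v(F_n^{(j-1)}(z))<N$ for all $n$. The same bound holds on the
disc $z+\pi^N\OO$, and this completes the induction.
\end{proof}

For $\OO=\Z_p$, the last estimate would not tend to zero. That is why we have
excluded $K=\Q$.

\begin{cor}
\label{box}
There are an integer $N\ge1$ and a non-empty open set $V\subset(\pi\OO)^k$
such that $v(\Delta_n(z_1,\dots,z_k))<N$ for all $n\ge0$ and all
$(z_1,\dots,z_k)\in V$.
\end{cor}

\begin{proof}
Give the variables positive real weights that are linearly independent over
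$\Q$. Each of the non-zero series $\bar\Delta_0,\dots,\bar\Delta_{m-1}$ then
has a unique monomial of least weight. Only finitely many monomials have
weight below any given bound, so this property survives a small change in the
weights. We may therefore take them to be rational and, after scaling, to be
positive integers $r_1,\dots,r_k$. Set
$$E_n(z)=\Delta_n(z^{r_1},\dots,z^{r_k}).$$
Then $\bar E_n\ne0$ for $0\le n<m$. By Proposition~\ref{periodic} with $N=1$,
the order $w_n$ of $\bar E_n$ at zero depends only on $n$ modulo $m$. Choose
$w\ge1$ with $w\ge w_n$ for all $n$.

We use the Weierstrass preparation theorem \cite[Chapter~IV, \S9]{lang}. It
says that a power series over a complete local ring, with non-zero reduction,
is uniquely the product of a unit and a monic polynomial whose reduction is a
power of $z$. Let $F_n$ be $z^{w-w_n}$ times the polynomial obtained from
$E_n$. Proposition~\ref{periodic} and uniqueness over $\OO/\pi^N$ give
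$$F_{n+m\tau(N)}\equiv F_n\pmod{\pi^N}.$$
Lemma~\ref{avoid} now provides $z\in\pi\OO$ and $N$ with
$v(E_n(z))\le v(F_n(z))<N$ for all $n$. Take $V$ to be the set of points
congruent to $(z^{r_1},\dots,z^{r_k})$ modulo $\pi^N$.
\end{proof}

\section{Normal Multiples}

It remains to pass from the $\Delta_n$ to Hankel determinants. The point is
that $\varphi$ becomes negligible as $n$ grows, so that $\varphi'$ is
essentially a unit times $Q$.

\begin{thm}
\label{main}
Let $K$ be a field that is neither $\Q$ nor algebraic over a finite field. Let
$\alpha\in K((1/T))$ be quadratic over $K(T)$, with $A$, $d$, and $s$ as in
\S\ref{special}. For every $k\ge\max(1,d-1,-s)$, there is a polynomial
$f\in K[T]$ of degree $k$ such that $f\alpha$ is normal. One can take $f$ to
be coprime to $A$ and to have $k$ distinct roots in $K$.
\end{thm}

\begin{proof}
Choose $\sigma\colon R\to\OO$ as in Proposition~\ref{spec}. We begin by
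working over $\OO$, with the notation of \S\ref{period}.

For $(P,Q)\in W_n(\OO)$, let $Q^*(z)$ be the polynomial $z^{n+k-1}Q(1/z)$.
Using the basis chosen earlier, define
$$G_n(z_1,\dots,z_k)=\det\bigl(Q_i^*(z_j)\bigr)_{1\le i,j\le k}.$$
This is a non-zero polynomial, since $Q_1,\dots,Q_k$ are linearly independent.
The series $g(z)=T^{-s}(\alpha'-\alpha)$ is a unit of $\OO[[z]]$. From
$\varphi'=Q(\alpha'-\alpha)+\varphi$ and $\deg\varphi\le-n-1$, we get
$$\psi_i(z)\equiv g(z)Q_i^*(z)\pmod{z^{2n+k+s}}.$$
Because $k+s\ge0$, it follows that at every point of $(\pi\OO)^k$,
$$\Delta_n(z_1,\dots,z_k)\equiv g(z_1)\cdots g(z_k)\,G_n(z_1,\dots,z_k)
\pmod{\pi^{2n}}.$$

Take $N$ and $V$ from Corollary~\ref{box}. The congruence shows that $G_n$ has
no zero in $V$ when $2n\ge N$. Remove from $V$ the zeros of the finitely many
remaining $G_n$, together with the points where a coordinate vanishes or two
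coordinates agree. A non-zero polynomial cannot vanish on a non-empty open
set, so what is left is still open and non-empty. Since $\sigma(R)$ is dense,
it contains a point $(z_1,\dots,z_k)$ with $z_j=\sigma(y_j)$ and $y_j\in R$.

We now return to the original series over $K$, and set
$$f(T)=(1-y_1T)\cdots(1-y_kT).$$
The $y_j$ are distinct and non-zero. Moreover, $\sigma$ sends
$y_j^{\deg A}A(1/y_j)$ to a unit, because $z_j\in\pi\OO$ and the leading
coefficient of $A$ is a unit. Thus $f$ is coprime to $A$.

Suppose that $H_n(f\alpha)=0$ for some $n\ge1$. Then
$H_n(\sigma(f)\sigma(\alpha))=0$ as well. By (\ref{kernel}), after clearing
denominators, there are $P,Q_0\in\OO[T]$ with $Q_0\ne0$, $\deg Q_0\le n-1$,
and
$$\deg\bigl(Q_0\sigma(f)\sigma(\alpha)-P\bigr)\le-n-1.$$
Put $Q=Q_0\sigma(f)$. Then $(P,Q)$ is a non-zero element of $W_n(\OO)$, and
$Q^*$ vanishes at each of $z_1,\dots,z_k$. This forces
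$G_n(z_1,\dots,z_k)=0$, contrary to our choice.

Hence $H_n(f\alpha)\ne0$ for all $n\ge1$, and $f\alpha$ is normal by
Proposition~\ref{hankel}.
\end{proof}

\begin{cor}
\label{sqrt}
Let $K$ be as in Theorem~\ref{main}, of characteristic other than $2$. Let
$D\in K[T]$ be a non-square of degree $2d\ge4$ with $\sqrt D\in K((1/T))$. Then
$f\sqrt D$ is normal for some $f\in K[T]$ of degree $d-1$. For $D=T^{2d}+1$,
no polynomial of smaller degree has this property.
\end{cor}

\begin{proof}
The first assertion is the theorem with $s=d$. For the second, we have
$\sqrt D=[T^d,2T^d,2T^d,\dots]$, so (\ref{error}) gives
$$\deg\left(f\sqrt D-\frac{fp_i}{q_i}\right)=-2\deg q_i-(d-\deg f).$$
If $\deg f\le d-2$, then $fp_i/q_i$ is a convergent of $f\sqrt D$, and the
next partial quotient has degree at least $2$.
\end{proof}

For the field $\Q$ we use the following result, which is the case $K=\Q$ of
the theorem on number fields in \cite[Chapter~5]{malagoli}.

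\begin{thm}[Malagoli]
\label{rationals}
Statement \textup{(N)} holds for $K=\Q$, and so does \textup{(M)} with
$m_{\Q}=1$.
\end{thm}

We can now determine the fields for which (N) is true.

\begin{thm}
\label{multiples}
Let $K$ be a field of characteristic other than $2$. Then \textup{(N)} holds
for $K$ if and only if $K$ is not algebraic over a finite field.
\end{thm}

\begin{proof}
Theorems \ref{main} and \ref{rationals} give one direction. The other is
Malagoli's observation. If $K$ is algebraic over a finite field, then Pell's
equation $X^2-f^2DY^2=1$ has solutions of arbitrarily large degree. They give
infinitely many partial quotients of $f\sqrt D$ of degree
$\deg f+\frac12\deg D$, so (N) fails whenever $\deg D\ge4$.
\end{proof}

\section{Application to McMullen's Problem}

In (M), two series are equivalent if one is obtained from the other by adding
or removing finitely many initial partial quotients and multiplying by
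non-zero constants. These operations are given by matrices in
$\mathrm{GL}_2(K[T])$. They therefore preserve the number
$$d(\alpha)=\tfrac12\deg(B^2-4AC),$$
where $A$, $B$, and $C$ have no common factor, as before. To prove (M) with
$m_K=1$, it is enough to find normal elements with arbitrarily large
$d(\alpha)$.

Theorem~\ref{main} does not apply to algebraic extensions of finite fields.
For those we use the following lemma, a variant of the results in
\cite[Chapter~1]{malagoli} on dividing a continued fraction by a linear
polynomial. It works in characteristic $2$ as well. Write
$M(\alpha)=\sup_{i\ge1}\deg a_i$. This is finite for quadratic $\alpha$, since
(\ref{error}) and (\ref{norm}) give $\deg a_i\le d(\alpha)$ for all large $i$.

\begin{lem}
\label{divide}
Let $K_0$ be a subfield of $K$, let $\alpha\in K_0((1/T))$ be irrational, and
let $\mu\in K\setminus K_0$. Then $\beta=(\alpha-\mu)/T$ satisfies
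$$M(\beta)\le\max(1,M(\alpha)-1).$$
\end{lem}

\begin{proof}
Let $P/Q$ be a convergent of $\beta$ that is followed by a partial quotient of
degree $e\ge2$. Then
$$\deg\left(\alpha-\frac{TP+\mu Q}{Q}\right)=-2\deg Q-(e-1).$$
By Legendre's criterion, $(TP+\mu Q)/Q$ is a convergent of $\alpha$, so it
lies in $K_0(T)$. If $Q(0)\ne0$, its value at $T=0$ is $\mu$, which is
impossible. Thus $T$ divides $Q$, and the fraction has a denominator of degree
at most $\deg Q-1$ in lowest terms. By (\ref{error}), the next partial
quotient of $\alpha$ has degree at least $e+1$.
\end{proof}

\begin{thm}
\label{mcm}
Let $K$ be an infinite field, of any characteristic. Every real quadratic
extension of $K(T)$ contains infinitely many pairwise inequivalent normal
series. In particular, \textup{(M)} holds with $m_K=1$.
\end{thm}

\begin{proof}
The case $K=\Q$ is Theorem~\ref{rationals}. In the other cases, let $\alpha$
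generate the extension, and let $A$, $B$, and $C$ be as in \S\ref{special}.

Suppose that $K$ is not algebraic over a finite field. For each large $k$,
Theorem~\ref{main} gives a polynomial $f$ of degree $k$, coprime to $A$, such
that $f\alpha$ is normal. The series $f\alpha$ is a root of
$$Ax^2+Bfx+Cf^2,$$
whose coefficients have no common factor. Hence $d(f\alpha)=d(\alpha)+k$, and
different values of $k$ give inequivalent series.

Finally, suppose that $K$ is algebraic over a finite field. As in the proof of
Proposition~\ref{spec}, the coefficients of $\alpha$ lie in a finitely
generated subring of $K$, and so in a finite subfield $K_0$. Choose
$\mu\in K\setminus K_0$ with $A(0)\mu^2+B(0)\mu+C(0)\ne0$. Then
$\beta=(\alpha-\mu)/T$ is a root of
$$AT^2x^2+(2A\mu+B)Tx+(A\mu^2+B\mu+C).$$
These coefficients have no common factor, so $d(\beta)=d(\alpha)+1$. Repeat
the construction, starting from $\beta$. The resulting series are pairwise
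inequivalent, and by Lemma~\ref{divide} they are all normal after
$M(\alpha)-1$ steps.
\end{proof}

\section{Open Questions}

Three questions remain.
\begin{enumerate}
\item Does (M) hold for finite fields? Malagoli showed that it would follow
from the polynomial form of Zaremba's conjecture, which says that every
polynomial is the denominator of a reduced fraction with partial quotients of
bounded degree. See \cite{blackburn,friesen} for partial results on that
conjecture, and the preprints \cite{shkredov,zhang} for the integer version.
Our method needs a dense supply of multipliers of a fixed degree, and a finite
field does not provide one.

\item Does Theorem~\ref{main} hold for $K=\Q$? In particular, can the finitely
many exceptional partial quotients allowed in (N) always be removed?

\item Suppose that $K$ is not algebraic over a finite field, and that $\alpha$
is algebraic over $K(T)$ of degree greater than $2$, with $M(\alpha)$ finite.
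Must $\alpha$ have a normal multiple? The periodicity in \S\ref{period} comes
from Pell's equation, and we know of no substitute for it in higher degree.
\end{enumerate}

\end{document}
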